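\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{\Large Stable Kneser Hypergraphs on a Punctured Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meunier conjectured a formula for the chromatic number of the
$r$-uniform Kneser hypergraph of $s$-stable $k$-subsets of an
$n$-cycle. We prove it in the whole range $s<r$ when $r$ is a prime
power, where Frick had obtained it for $r>6s-6$. For arbitrary $r$ we
prove it in the same range with at most finitely many pairs $(n,k)$
left out. In the case $s=r$, conjectured by Ziegler and by Alon,
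Drewnowski and {\L}uczak, we prove the formula for prime powers $r$
whenever $r-1$ does not divide $n-rk$.

The proofs use the equivariant index of a configuration space of
quantile functions, in which the stability conditions hold
automatically.
\end{abstract}

\section{Introduction}

A subset of the cycle $\Z_n$ is {\em $s$-stable} if any two of its
elements are at cyclic distance at least $s$. For $r\geq 2$, let
$\chi^r_s(n,k)$ be the least number of colors needed to color the
$s$-stable $k$-subsets of $\Z_n$ so that no $r$ pairwise disjoint sets
have the same color. For $s=1$ the stability condition is empty, and
the theorems of Lov\'asz \cite{Lo} ($r=2$) and of Alon, Frankl and
Lov\'asz \cite{AFL} give
$$\chi^r_1(n,k)=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil
\qquad (n\geq rk).$$

Schrijver \cite{Sc} showed that for $r=2$ this number does not drop if
only the $2$-stable sets are kept. Ziegler \cite{Zi} and Alon,
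Drewnowski and {\L}uczak \cite{ADL} conjectured that for every $r$ it
is enough to keep the $r$-stable sets. Meunier \cite{Me} extended this
to the conjecture that, for $n\geq\max(r,s)k$,
\begin{equation}\label{conj}
\chi^r_s(n,k)=\left\lceil\frac{n-\max(r,s)(k-1)}{r-1}\right\rceil .
\end{equation}

In \cite{ADL} the formula is proved for $s=r$ when $r$ is a power of
$2$. Alishahi and Hajiabolhassan \cite{AH} showed that, for fixed
$s\leq r$, it passes from $r$ to the multiples of $r$. The work closest
to ours is that of Frick \cite{Fr}, who proved (\ref{conj}) for $s=2$
and all $r$, for $s=3$ and most $r$, and for all prime powers $r>6s-6$.
For further special cases, in particular with $s>r$, see \cite{Ch},
\cite{CPZ} and \cite{Da}.

In this paper we treat the range $s\leq r$. The general statements are
Theorems \ref{main}, \ref{gen}, \ref{less} and \ref{diag}. Three
consequences are the following (see Corollaries \ref{c1}, \ref{c3} and
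\ref{c2}).
\bigskip

\noindent{\bf Claim 1.} If $r$ is a prime power, then (\ref{conj})
holds for all $s<r$ and all $n\geq rk$.
\bigskip

\noindent{\bf Claim 2.} For every $r$ and every $s<r$, formula
(\ref{conj}) holds whenever $n\geq 2r^2/5$. If $s\leq 7r/8$, it holds
for all $n\geq rk$.
\bigskip

\noindent{\bf Claim 3.} If $r$ is a prime power and $r-1$ does not
divide $n-rk$, then (\ref{conj}) holds for $s=r$. For example, it holds
for $r=s=3$ whenever $n-k$ is odd.
\bigskip

Claim 2 leaves finitely many cases for each $r$ that has two distinct
odd prime divisors, and we do not decide those cases.

We use the standard test map scheme, with the index argument
formulated as in Vre\'cica's work on equipartitions in boxes
\cite{Vr}. There the parallel hyperplanes are placed at the quantiles
of the mass, so that each point of the configuration space already
satisfies part of the conditions. The remaining conditions form a test
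representation. Its Euler class, a product of linear forms of Dickson
type, is then shown to lie outside the index of the configuration
space.

We use quantile functions to distribute the points of a cycle among $r$
players in such a way that each player always receives an $r$-stable
$k$-set. Only the colors remain to be tested. The main difficulty is
the index of the resulting space, because the distribution has to close
up around the cycle. We show that one unused point of the cycle is
enough to overcome it.

We write $[r]=\{1,\dots,r\}$. For $n\geq rk$ we put
\begin{equation}\label{div}
n-rk=(r-1)t+\rho,\qquad 0\leq\rho\leq r-2 .
\end{equation}
For $s\leq r$ the right side of (\ref{conj}) equals $t+2$, and
$\chi^r_s(n,k)\leq\chi^r_1(n,k)=t+2$. So we only have to show that
$t+1$ colors are not enough.

\section{A brief review of the index}

Let $p$ be a prime and $G=(\Z/p)^\nu$. All homology and cohomology is
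taken with coefficients in $\F_p$. The Fadell--Husseini index \cite{FH}
of a $G$-space $X$ is the ideal
$$\Ind_GX=\ker\big(H^*(BG)\to H^*(X\times_GEG)\big).$$
We need three standard facts (see \cite{FH} and \cite{Vo}).

\begin{itemize}
\item[(I1)] If there is a $G$-map $X\to Z$, then
$\Ind_GZ\subseteq\Ind_GX$.

\item[(I2)] If $X$ is nonempty, $h\geq1$, and $\widetilde H_i(X)=0$ for
$i<h$, then $\Ind_GX$ has no nonzero element of degree $h$. Indeed, in
the spectral sequence of $X\times_GEG\to BG$ no differential reaches
the bottom row in degrees at most $h$.

\item[(I3)] Let $r=p^\nu$, and let $W\subset\mathbb{R}^G$ be the
representation formed by the vectors with coordinate sum $0$. For
$t\geq1$, the index of the unit sphere $S(W^{\oplus t})$ contains a
nonzero element of degree $(r-1)t$, namely the Euler class.
\end{itemize}

For $p=2$ this Euler class is the $t$-th power of the Dickson
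polynomial, the product of all nonzero linear forms in
$\F_2[x_1,\dots,x_\nu]$. For odd $p$ it is the $t$-th power of a
product of $(r-1)/2$ nonzero linear forms in the polynomial generators
of degree $2$.

We also use the Vietoris--Begle theorem \cite[Section 6.9]{Sp} in the
following form. A continuous surjection between finite CW complexes
whose point preimages are contractible polyhedra induces an isomorphism
in homology.

\section{The problem and the results -- prime powers}

Call an integer $D\geq0$ {\em sufficient for $r$} if the following
holds.
\begin{quote}
Let $k\geq1$, $t\geq0$ and $N\geq rk+(r-1)t+D$, and let $V$ be any set
of $D$ points of $\Z_N$. If the $r$-stable $k$-subsets of $\Z_N$ that
avoid $V$ are colored with $t+1$ colors, then some $r$ pairwise
disjoint ones have the same color.
\end{quote}
It is enough to check this for $N=rk+(r-1)t+D$. A longer cycle can be
shortened by removing points outside $V$, and a set that is stable in
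the shorter cycle is stable in the longer one. In this language,
Schrijver's theorem says that $0$ is sufficient for $2$.

\begin{thm}\label{main}
The number $1$ is sufficient for every prime power $r$.
\end{thm}

\begin{cor}\label{c1}
If $r$ is a prime power, $s<r$ and $n\geq rk$, then (\ref{conj}) holds.
\end{cor}

\pf Insert a new point $v$ into $\Z_n$. An $r$-stable subset of the
resulting cycle $\Z_{n+1}$ that avoids $v$ is $(r-1)$-stable in $\Z_n$.
Apply Theorem \ref{main} with $V=\{v\}$. \epf

\begin{cor}\label{c3}
If $r$ is a prime power, $n\geq rk$, and $r-1$ does not divide $n-rk$,
then (\ref{conj}) holds for $s=r$.
\end{cor}

\pf Here $\rho\geq1$ in (\ref{div}), so Theorem \ref{main} applies with
$N=n$. \epf

We prove Theorem \ref{main} in two parts. First we reduce it to the
vanishing of some homology groups, and then we compute these groups.

\subsection{Reduction}

We call the elements of $[r]$ {\em players}. A {\em queue} is a
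bijection $w:[r]\to[r]$, where $w(x)$ is the place of the player $x$.
For two queues put
$$d(v,w)=\max_x\,\big(v(x)-w(x)\big).$$
This is the largest number of places by which a player advances from
$v$ to $w$. The function $d$ is not symmetric. It satisfies the
triangle inequality, it takes values in $\{0,\dots,r-1\}$, and it
vanishes only for $v=w$.

Fix $h\geq1$. Let $P$ be the set of pairs $(w,j)$, where $w$ is a queue
and $j\in\{0,\dots,h\}$ is called the {\em level}. We identify $(w,j)$
with the vector $a\in\Z^r$ given by $a_x=w(x)+j$. Its coordinates lie
between $1$ and $r+h$, and they represent each residue modulo $r$
exactly once. Order $P$ coordinatewise, so that
$$(v,i)\leq(w,j)\quad\Longleftrightarrow\quad d(v,w)\leq j-i .$$

Our configuration space is the simplicial complex $Y$ of all chains
$a^0<\dots<a^m$ in $P$ that satisfy $a^m_x\leq a^0_x+h+1$ for every
$x$. This condition is inherited by subchains. For $a^i=(w_i,j_i)$ it
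reads
\begin{equation}\label{close}
j_m-j_0+d(w_m,w_0)\leq h+1 .
\end{equation}
The symmetric group acts on $Y$ by permuting the players.

A point of $Y$ is a probability measure on such a chain. We identify it
with its quantile function. This is the nondecreasing right-continuous
step function $a:[0,1)\to P$ that takes each value $a^i$ on an interval
whose length is the weight of $a^i$. The topology of $Y$ is then the
$L^1$ topology.

\begin{prop}\label{acyc}
For all $r\geq2$ and $h\geq1$ we have $\widetilde H_i(Y)=0$ for $i<h$.
\end{prop}

We now deduce Theorem \ref{main} from this proposition. Put $n=rk+h$
and $N=n+1$, and regard $[n]$ as $\Z_N\setminus\{0\}$. For $y\in[n]$
let $I_y=[\frac{y-1}n,\frac yn)$. The {\em share} of the player $x$ in
the point $y$ is
$$\theta_{x,y}(a)=n\cdot\mbox{length}\,
\{\tau\in I_y: a_x(\tau)\equiv y \!\!\pmod r\}.$$
The shares are continuous on $Y$, and $\sum_x\theta_{x,y}=1$ for each
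$y$.

\begin{lem}\label{share}
For every $a\in Y$ and every player $x$, the set
$\{y\in[n]:\theta_{x,y}(a)=1\}$ contains a $k$-set that is $r$-stable
in $\Z_N$.
\end{lem}

\pf For each $y$ choose $\tau_y\in I_y$, with
$a_x(\tau_y)\not\equiv y\pmod r$ whenever this is possible. Put
$\alpha_y=a_x(\tau_y)$. Then $\alpha_y\equiv y\pmod r$ implies
$\theta_{x,y}(a)=1$. Moreover,
$$1\leq\alpha_1\leq\dots\leq\alpha_n\leq r+h,\qquad
\alpha_n-\alpha_1\leq h+1 .$$

The sequence $y-\alpha_y$ starts at a value at most $0$, ends at a
value at least $r(k-1)$, and increases by at most $1$ in each step. For
$0\leq i<k$ let $y_i$ be the first index at which it is at least $ri$.
Then $y_0<\dots<y_{k-1}$ and $y_i=\alpha_{y_i}+ri$. Hence
$\theta_{x,y_i}(a)=1$, and
$$y_{i+1}-y_i\geq r,\qquad y_{k-1}-y_0\leq r(k-1)+h+1=N-r .$$
These inequalities say that $\{y_0,\dots,y_{k-1}\}$ is $r$-stable in
$\Z_N$. \epf

Let $r=p^\nu$. By rotating the cycle we may assume $V=\{0\}$. If $t=0$,
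the $r$ sets $\{i,i+r,\dots,i+(k-1)r\}$, $i\in[r]$, are as required. So
let $t\geq1$ and $h=(r-1)t$. Suppose that the $r$-stable $k$-sets
avoiding $0$ are colored with $t+1$ colors, and that no $r$ pairwise
disjoint ones have the same color. For a player $x$ and a color $c$
define
$$f_{x,c}(a)=\max_{K}\ \min_{y\in K}\ \max\{2\theta_{x,y}(a)-1,\,0\},$$
where $K$ runs over the sets of color $c$. (If there are none, put
$f_{x,c}=0$.) These continuous functions have two properties.
\begin{itemize}
\item For each $x$, some $f_{x,c}(a)$ is positive. This follows from
Lemma \ref{share}.
\item For each $c$, some $f_{x,c}(a)$ is zero. Indeed, the $r$ sets
$\{y:\theta_{x,y}(a)>1/2\}$ are pairwise disjoint, so they cannot all
contain a set of color $c$.
\end{itemize}

Divide the vector $(f_{x,c}(a))_c$ by the sum of its coordinates. This
gives a point $F_x(a)$ of the standard $t$-simplex. By the second
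property, the points $F_1(a),\dots,F_r(a)$ are never all equal.
Identify the players with the elements of $G=(\Z/p)^\nu$. Subtracting
the average of the $F_x(a)$ and normalizing, we obtain a $G$-equivariant
test map
$$Y\longrightarrow S(W^{\oplus t}).$$
By (I1) and (I3), the ideal $\Ind_GY$ contains a nonzero element of
degree $h$. This contradicts (I2) and Proposition \ref{acyc}.

\subsection{Computation}

It remains to prove Proposition \ref{acyc}. We first choose a preferred
shortest route between any two queues. We then use these routes to
study a filtration of a contractible complex, and finally we compare
$Y$ with one term of that filtration.

\medskip\noindent{\bf Standard routes.}
Let $J$ be a nonempty subset of $\{2,\dots,r\}$. The {\em pass} $J$
changes a queue as follows. For each maximal interval
$\{i+1,\dots,i+q\}$ of $J$, the players in these places advance by one,
and the player in place $i$ goes to place $i+q$. Nobody else moves.
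Thus the players who advance are exactly those standing in the places
of $J$.

A {\em route} is a sequence of passes applied to a queue. Put
$$e(J)=\sum_{j\in J}2^{r-j},\qquad J-i=\{j-i:j\in J\}.$$
The {\em energy} of a route with passes $J_1,\dots,J_l$ is
$\sum_i r^{-e(J_i)}$. For $v\neq w$, let $T(v,w)$ be the set of places,
in $v$, of the players $x$ with $v(x)-w(x)=d(v,w)$.

\begin{lem}\label{route}
\begin{itemize}
\item[(a)] If $d(v,w)=l\geq1$, the pass $T(v,w)$ takes $v$ to a queue
$v'$ with $d(v',w)=l-1$. Repeating this step gives a route of $l$
passes from $v$ to $w$, called the {\em standard route}.
\item[(b)] A route $J_1,\dots,J_l$ is the standard route between its
endpoints if and only if $J_i-1\subseteq J_{i+1}$ for all $i<l$.
\item[(c)] Every other route of $d(v,w)$ passes from $v$ to $w$ has
strictly smaller energy than the standard one.
\end{itemize}
\end{lem}

\pf (a) Write $T=T(v,w)$. After the pass, the players who stood in $T$
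have exactly $l-1$ places left to advance. Those who did not move have
at most $l-1$ left. Let $x$ stand in place $i$, just before a maximal
interval $\{i+1,\dots,i+q\}$ of $T$. Since $i\notin T$, we have
$w(x)>i-l$. In $w$, the places $i+1-l,\dots,i+q-l$ are occupied by the
players of that interval. Hence $w(x)\geq i+q-l+1$, and
$v'(x)-w(x)\leq l-1$.

(b) A player advances by $l$ places in $l$ passes exactly when that
player advances in every pass. In a standard route this happens to
everybody standing in $J_1$, so $J_1-1\subseteq J_2$ if $l\geq2$.
Conversely, suppose that all the inclusions hold. Then the players who
advance by $l$ places are exactly those standing in $J_1$. So the
endpoints $v,w$ satisfy $d(v,w)=l$ and $T(v,w)=J_1$. In both directions
we finish by induction, applied to $J_2,\dots,J_l$.

(c) Let $J_1,\dots,J_l$ be another route, with $l=d(v,w)$. The players
standing in $T$ must advance in every pass, so $J_i\supseteq T-(i-1)$
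for all $i$. If $J_1=T$, we apply induction to the remaining passes.
Otherwise $e(J_i)\geq e(T)+1$ for every $i$. Since $l\leq r-1$, the
energy is then at most $(r-1)r^{-e(T)-1}<r^{-e(T)}$, which is less than
the energy of the standard route. \epf

A {\em tour} of period $b\geq1$ is a $b$-periodic sequence of queues
$u=(u_i)_{i\in\Z}$ in which each $u_i$ is obtained from $u_{i-1}$ by a
pass $J_i$. Its energy is the energy of $J_1,\dots,J_b$. The time $i$
is {\em smooth} if $J_i-1\subseteq J_{i+1}$, and it is a {\em corner}
otherwise. At a smooth time we have
\begin{equation}\label{incr}
e(J_i)<e(J_{i+1}).
\end{equation}
By Lemma \ref{route}(b), a stretch of a tour is a standard route
exactly when all its interior times are smooth. A standard route of
positive length has distinct endpoints, so each stretch of length $b$
has an interior corner. In particular, each period contains at least
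two corners.

\medskip\noindent{\bf The perimeter filtration.}
Let $E$ be the simplicial set whose $m$-simplices are all sequences
$\sigma=(w_0,\dots,w_m)$ of queues, with faces obtained by deleting
entries. It is contractible. We use normalized chains, whose basis
consists of the sequences with $w_{i-1}\neq w_i$ for all $i$. The {\em
perimeter} of $\sigma$ is
$$\ell(\sigma)=d(w_m,w_0)+d(w_0,w_1)+\dots+d(w_{m-1},w_m).$$
It does not increase when we pass to a face. So the simplices of
perimeter at most $b$ form a finite subcomplex $R_b$ of $E$. For
$b\geq1$ let $B_b$ be the relative chain complex of $(R_b,R_{b-1})$.

Let $\sigma$ be a basis element of $B_b$. Join
$w_m,w_0,w_1,\dots,w_m$, in this order, by standard routes. We obtain a
tour $u$ with $u_0=u_b=w_m$. Let $S\subseteq\{0,\dots,b-1\}$ be the set
of times at which the entries $w_0,\dots,w_{m-1}$ are reached. Then
$$\sigma=(u_i:i\in S\cup\{b\}),\qquad\dim\sigma=|S|,$$
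and $0\in S$ exactly when $w_0=w_m$. This identifies the basis of $B_b$
with the set of pairs $(u,S)$ in which $S$ contains all corners of $u$
that lie in $\{1,\dots,b-1\}$.

Deleting an entry of $\sigma$ either lowers the perimeter, which gives
$0$ in $B_b$, or replaces two consecutive standard routes by one
standard route of the same total length. In the second case, by Lemma
\ref{route}(c), the energy increases unless the two routes already
formed a standard route. Thus the energy defines a finite filtration of
$B_b$. Let $\bar B_b$ be the associated graded complex. In $\bar B_b$
the boundary of $(u,S)$ consists, up to signs, of the following terms.
\begin{itemize}
\item[(i)] The elements $(u,S\setminus\{i\})$, where $i\in S$ is smooth
or $i=0$.
\item[(ii)] The face obtained by deleting the last entry. This term is
present only if $0\in S$ or the time $0$ is smooth. Its first and last
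entries are different, and its tour is $u$ restarted at the time
$\max S$.
\end{itemize}
Consequently $\bar B_b=\bar B_b^{\,c}\oplus\bar B_b^{\,s}$ as a
complex. The first summand is spanned by the pairs whose tour has only
corners, and the second by the pairs whose tour has a smooth time.

\begin{lem}\label{graded}
The complex $\bar B_b^{\,s}$ is acyclic. The complex $\bar B_b^{\,c}$
is concentrated in dimensions $b-1$ and $b$.
\end{lem}

\pf In $\bar B_b^{\,c}$ we have $S\supseteq\{1,\dots,b-1\}$, which
gives the second statement. For the first, we introduce another
filtration. Put $\kappa(u,S)=\infty$ if $0\in S$ and the time $0$ is a
corner, and put $\kappa(u,S)=e(J_1)$ otherwise.

A term of type (i) keeps $\kappa$ if $i$ is smooth. If $i=0$ is a
corner, it lowers $\kappa$ from $\infty$ to a finite value.

A term of type (ii) has the finite value $\kappa=e(J_{\max S+1})$, and
we claim that this is always lower than $\kappa(u,S)$. If the time $0$
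is a corner, then $0\in S$ and $\kappa(u,S)=\infty$. If the time $0$ is
smooth, then all the times $\max S+1,\dots,b$ are smooth, and
(\ref{incr}) gives $e(J_{\max S+1})<e(J_{b+1})=e(J_1)$.

So, after grading by $\kappa$, the differential only deletes smooth
times from $S$. The graded complex splits into summands in which $u$
and the set of corners belonging to $S$ are fixed, while the smooth
part of $S$ is arbitrary. Up to signs and a shift, each summand is the
augmented chain complex of the simplex on the set of smooth times of
$u$ in $\{0,\dots,b-1\}$. This set is nonempty, so the summand is
acyclic. \epf

It follows that $H_i(B_b)=0$ for $i\leq b-2$. Using this for all
$b\geq h+2$, we get $H_i(E,R_{h+1})=0$ for $i\leq h$. Since $E$ is
contractible,
\begin{equation}\label{R}
\widetilde H_i(R_{h+1})=0\qquad\mbox{for }i<h .
\end{equation}

\medskip\noindent{\bf Comparison with $Y$.}
Forgetting the levels gives a simplicial map $\pi:Y\to E$. A chain
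$(w_0,j_0)<\dots<(w_m,j_m)$ satisfies
$d(w_{i-1},w_i)\leq j_i-j_{i-1}$. Together with (\ref{close}), this
shows that $\pi(Y)\subseteq R_{h+1}$. Put $Y'=\pi^{-1}(R_h)$.

\begin{lem}\label{fibre}
The map $\pi:Y'\to R_h$ induces an isomorphism in homology.
\end{lem}

\pf A point of $R_h$ is an interior point of a unique nondegenerate
simplex $\sigma=(w_0,\dots,w_m)$. View it as a step function on $[0,1)$
with the consecutive values $w_0,\dots,w_m$. Put
$\delta_i=d(w_0,w_1)+\dots+d(w_{i-1},w_i)$, with $\delta_0=0$.

A point of its preimage is determined by a nondecreasing level function
$j:[0,1)\to\{0,\dots,h\}$. This function must jump by at least
$d(w_{i-1},w_i)$ where $w_{i-1}$ changes to $w_i$, and it must satisfy
(\ref{close}). Subtract $\delta_i$ from $j$ on the interval belonging
to $w_i$. The result is an arbitrary nondecreasing step function with
values in $\{0,\dots,h-\delta_m\}$ whose total increase is at most
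$h+1-\ell(\sigma)$.

These are the quantile functions of the points of a simplicial complex,
whose simplices are the subsets of $\{0,\dots,h-\delta_m\}$ of diameter
at most $h+1-\ell(\sigma)$. Since $\delta_m\leq\ell(\sigma)\leq h$, the
vertex set is nonempty and the bound on the diameter is at least $1$.
Such a complex collapses to the vertex $0$, by removing the largest
vertex repeatedly. The Vietoris--Begle theorem now applies. \epf

Let $A$ be the relative chain complex of $(Y,Y')$, and put $b=h+1$. The
basis of $A$ consists of the chains of perimeter exactly $b$. For such
a chain all the above inequalities are equalities:
$$j_i-j_{i-1}=d(w_{i-1},w_i),\qquad j_0+b-j_m=d(w_m,w_0).$$
Joining its queues by standard routes, we obtain a tour $u$ of period
$b$ with $u_{j_i}=w_i$. This identifies the basis of $A$ with the set
of pairs $(u,L)$, where the set of levels
$L=\{j_0,\dots,j_m\}\subseteq\{0,\dots,h\}$ contains all corners of $u$
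in $\{0,\dots,h\}$. The dimension of $(u,L)$ is $|L|-1$.

The chain map $\pi:A\to B_b$ sends basis elements to basis elements,
and it preserves the tour up to a shift of time. In particular it
preserves the energy. Filter $A$ by energy as before. In the graded
complex $\bar A$, the differential keeps $u$ and deletes a smooth time
from $L$. Hence a tour with a smooth time contributes an acyclic
summand. A tour with only corners contributes the single generator
$(u,\{0,\dots,h\})$, of dimension $h$.

The images of these generators are exactly the $h$-dimensional basis
elements of $\bar B_b^{\,c}$. By Lemma \ref{graded}, the classes of
those elements span $H_h(\bar B_b)$. Thus $H_h(\bar A)\to H_h(\bar B_b)$
is surjective, and both complexes have zero homology in dimensions
below $h$. In other words, the mapping cone of $\bar A\to\bar B_b$ has
no homology in dimensions at most $h$. The filtration is finite, so the
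same is true for the cone of $A\to B_b$.

By Lemma \ref{fibre}, the latter cone has the same homology as the cone
of the chain map induced by $\pi:Y\to R_{h+1}$. Therefore
$H_i(Y)\cong H_i(R_{h+1})$ for $i<h$. Now (\ref{R}) gives Proposition
\ref{acyc}, and the proof of Theorem \ref{main} is complete. \epf

\section{The general case}

We pass to arbitrary $r$ by the product argument of \cite{AFL} and
\cite{ADL}. One additional color keeps track of the forbidden points.

\begin{lem}\label{prod}
Suppose that $D_1$ is sufficient for $r_1$ and $D_2$ is sufficient for
$r_2$. Then $D=D_1+r_1D_2+r_1-1$ is sufficient for $r=r_1r_2$. If
$D_2=0$, then $D_1$ is sufficient for $r$.
\end{lem}

\pf Let $N=rk+(r-1)t+D$ and $|V|=D$, and let the $r$-stable $k$-sets
avoiding $V$ be colored with $t+1$ colors. Put
$k'=r_2k+(r_2-1)t+D_2$. Then
$$N=r_1k'+(r_1-1)(t+1)+D_1 .$$
Split $V$ into a set $V_1$ of $D_1$ points and a set $V'$ of
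$r_1D_2+r_1-1$ points. We color each $r_1$-stable $k'$-set $U$ avoiding
$V_1$ with one of $t+2$ colors.

If $|U\cap V'|>D_2$, then $U$ receives a new color. Otherwise choose a
set $V_2$ of $D_2$ points with $U\cap V'\subseteq V_2\subseteq U$, and
regard $U$ as a cycle of length $k'$. An $r_2$-stable $k$-subset of
this cycle avoiding $V_2$ is $r$-stable in $\Z_N$ and avoids $V$, so it
has a color. Since $D_2$ is sufficient for $r_2$, there are $r_2$
pairwise disjoint such subsets of one color. Give this color to $U$.

Since $D_1$ is sufficient for $r_1$, there are $r_1$ pairwise disjoint
sets $U$ of one color. It is not the new color, because
$r_1(D_2+1)>|V'|$. Together these sets contain $r$ pairwise disjoint
$k$-sets of that color.

If $D_2=0$, take $D=D_1$ and $V'=\emptyset$. Then
$N=r_1k'+(r_1-1)t+D_1$, and the same argument works without the new
color. \epf

Write $r=2^aq_1\cdots q_j$, where $q_1<\dots<q_j$ are powers of
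distinct odd primes. Put $D(r)=0$ if $j=0$, put $D(r)=1$ if $j=1$, and
for $j\geq2$ put
$$D(r)=q_1\cdots q_{j-1}+\sum_{i=1}^{j-1}q_1\cdots q_i .$$

\begin{thm}\label{gen}
The number $D(r)$ is sufficient for $r$, and $D(r)\leq2r/5$.
\end{thm}

\pf For odd $r$ we use induction on $j$, starting from Theorem
\ref{main}. The step is Lemma \ref{prod} with $r_1=q_1$ and $D_1=1$,
since $D(r)=q_1(D(r/q_1)+1)$. By Schrijver's theorem and the last part
of Lemma \ref{prod}, a number sufficient for $r$ is also sufficient for
$2r$. This covers all even $r$.

The inequality is clear for $j\leq1$. For $j=2$ we have
$D(r)=2q_1\leq2r/q_2\leq2r/5$. For $j\geq3$ we have $q_2\geq5$ and
$q_j\geq7$, so
$$D(r)\leq\frac r{q_j}\Big(2+\frac15+\frac1{25}+\cdots\Big)
\leq\frac{9r}{28}<\frac{2r}5 .$$
\epf

\begin{thm}\label{less}
Let $s<r$ and $n\geq rk$. If $(s-1)D(r)\leq(r-s)n$, then (\ref{conj})
holds.
\end{thm}

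\pf Put $D=D(r)$ and $N=n+D$, and let
$$V=\{\lfloor iN/D\rfloor:0\leq i<D\}\subset\Z_N$$
(so $V$ is empty if $D=0$). Any $r-1$ consecutive points of $\Z_N$
include at most $\lceil(r-1)D/N\rceil$ points of $V$. The hypothesis is
equivalent to $(r-1)D\leq(r-s)N$, so this number is at most $r-s$.

Identify $\Z_N\setminus V$ with $\Z_n$, preserving the cyclic order.
Between two consecutive elements of an $r$-stable set there are at
least $r-1$ points of $\Z_N$, and at least $s-1$ of them lie outside
$V$. So each $r$-stable set avoiding $V$ is $s$-stable in $\Z_n$. By
Theorem \ref{gen}, $t+1$ colors are not enough. \epf

\begin{cor}\label{c2}
Let $s<r$ and $n\geq rk$. Formula (\ref{conj}) holds in each of the
following cases:
\begin{itemize}
\item[(a)] $r$ has at most one odd prime divisor;
\item[(b)] $n\geq2r^2/5$;
\item[(c)] $s\leq7r/8$.
\end{itemize}
\end{cor}

\pf In case (a) we have $D(r)\leq1$, and in case (b) we have
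$(s-1)D(r)\leq2r^2/5\leq n$. So Theorem \ref{less} applies.

In case (c) we may assume $r\geq15$, by (a). If $k=1$, the stability
condition is empty. If $t=0$, we only need $r$ pairwise disjoint
$r$-stable $k$-sets, and the residue classes modulo $r$ in $[rk]$ are
such sets. In all other cases $n\geq3r-1$, and
$$(s-1)D(r)\leq\frac{7r^2}{20}\leq\frac r8\,(3r-1)\leq(r-s)n .$$
So Theorem \ref{less} applies again. \epf

\begin{thm}\label{diag}
Let $n\geq rk$, and let $\rho$ be as in (\ref{div}). If
$\rho\geq D(r)$, then (\ref{conj}) holds for $s=r$. For every $r$, this
covers at least half of the residues of $n$ modulo $r-1$.
\end{thm}

\pf Apply Theorem \ref{gen} with $N=n$ and any set $V$ of $D(r)$
points. For the last statement we need $D(r)\leq(r-1)/2$. This follows
from $D(r)\leq2r/5$ for $r\geq5$, and it is clear for $r\leq4$. \epf

The table lists the first values of $r$ not covered by Corollary
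\ref{c2}(a). For each of them, Theorem \ref{less} gives (\ref{conj})
for all $s<r$ as soon as $n\geq n_0=(r-2)D(r)$.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$r$ & 15 & 21 & 30 & 33 & 35 & 39 & 42 & 45\\ \hline
$D(r)$ & 6 & 6 & 6 & 6 & 10 & 6 & 6 & 10\\ \hline
$n_0$ & 78 & 114 & 168 & 186 & 330 & 222 & 240 & 430\\ \hline
\end{tabular}
\end{center}

In particular, the range $s<r$ is settled completely for $r\leq14$. For
$r=15$, the only cases not covered have $s=14$ and $n<78$.

\section{Concluding remarks}

\subsection{Limitations of the method}

The test map argument needs $r$ to be a prime power, and each further
odd prime divisor increases the number of forbidden points. A short
cycle has no room to keep these points apart. For this reason we do not
decide the cases with $s<r$ in which $r$ has two distinct odd prime
divisors, $s>7r/8$, and $(r-s)n<(s-1)D(r)$.

For $s=r$ the forbidden points have to come from the remainder $\rho$,
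so we make no claim that (\ref{conj}) holds when $\rho<D(r)$. The range
$s>r$ is not treated here.

\subsection{Acknowledgement}

Besides the index argument, formulated as in \cite{Vr}, and the product argument of
\cite{AFL} and \cite{ADL}, we have used the following earlier ideas.
Joji\'c, Panina and \v Zivaljevi\'c \cite{JPZ} order pairs (vertex,
level) by the distance in a graph, in their work on necklace splitting.
Our poset $P$ is of this kind, with the nonsymmetric distance $d$. The
relation between the largest displacement in a permutation and the
passes of bubble sort is classical; see \cite{CCDG}. The reduction of a
bar complex by means of normal forms goes back to Anick \cite{An} and
Brown \cite{Br}. Lemma \ref{graded} is modeled on the computation of
the Hochschild homology of quadratic monomial algebras \cite{Sk}.

\end{document}
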